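\documentclass{article}
\usepackage[margin=0.8in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{topsep=0pt,itemsep=0pt}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\pl}{\partial}
\newcommand{\eps}{\varepsilon}

\title{A simpler proof of the existence of designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a self-contained proof of the existence of designs in which the absorber
comes from a random sample of cliques and a counting argument.
It also improves the bound on the number of points.
\end{abstract}

\section{Introduction}

A \emph{Steiner system} with parameters $(n,q,r)$ is a family of $q$-subsets of an $n$-set
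covering each $r$-subset exactly once. The existence conjecture, which dates from the
nineteenth century, says that for large $n$ the only obstructions to such a family are arithmetic.
R\"odl \cite{R} proved an approximate version, and Keevash \cite{K1} proved the conjecture.
Further proofs were found by Glock, K\"uhn, Lo and Osthus \cite{GKLO},
by Delcourt and Postle \cite{DP} (with simplifications in \cite{DKP,P}),
and again by Keevash \cite{K2}. The last of these is the shortest
earlier self-contained proof that we know.

An \emph{$r$-graph} is a set of $r$-sets, called edges, and is identified with its indicator vector.
Let $V=\{1,\dots,n\}$ and $K^r_n=\binom Vr$. A \emph{clique} is a $q$-set $Q$.
We write $\pl Q=\binom Qr$, and call $Q$ a clique of $G$ if $\pl Q\sub G$.
For a vector $\Phi$ indexed by cliques, let $\pl\Phi=\sum_Q\Phi_Q\,\pl Q$.
An $r$-graph is \emph{decomposable} if it is a disjoint union of sets $\pl Q$.
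An integer vector $J$ indexed by $r$-sets is \emph{divisible} if
\[ \binom{q-|S|}{r-|S|}\ \text{ divides }\ \deg_J(S):=\sum_{e\supseteq S}J_e
\qquad\text{whenever } |S|\le r. \]
The divisible vectors form a group that contains every $\pl Q$.
So divisibility is necessary for a decomposition, and even for an integer solution of $\pl\Phi=J$,
which is the definition of divisibility used in \cite{K2}.

\begin{theo}\label{thm:main}
Let $q>r\ge1$. If $n\ge n_0(q,r)$ and $K^r_n$ is divisible, then $K^r_n$ is decomposable.
\end{theo}

The hard part of each earlier proof is the construction of a sparse absorber.
In \cite{DP} this takes an induction on $r$ and a sequence of shrinking vertex sets.
In \cite{K2} one first needs an \emph{integral absorber}: a sparse family of cliques whose integer
span contains every possible leftover. It is obtained from a greedy generating set, many random
rotations of that set, second moment estimates for rainbow configurations, and an iterative
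reduction of edge multiplicities. Three rounds of clique exchanges then remove the negative coefficients.
We replace these arguments by two observations.

\begin{enumerate}
\item We are free to design the reserve, that is, the $r$-graph into which the leftover is pushed.
We give each small set $S$ its own random vertex set $U_S$, which shrinks as $S$ grows.
Once the supersets of $S$ have been dealt with, the link of $S$ in our reserve is
the \emph{complete} hypergraph on $U_S$. By symmetry, a small random sample of cliques generates each link.
These samples already form an integral absorber, with polylogarithmic multiplicities.
\item With such small multiplicities we can afford a gadget for every local configuration
that might be needed. Negative coefficients are then removed by adding the same number to all coefficients.
\end{enumerate}

Much else is borrowed. The overall plan is that of \cite{DP,K2}.
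Treating links in decreasing order of $|S|$ comes from the cover down lemma of \cite{GKLO}.
Working modulo a fixed integer and counting generators by a chain of subgroups comes from
\cite{K2}, which adapts \cite{KSS}. Our petals and flowers are the anti-edges and anti-cliques
in Postle's account \cite[Section 3.1]{P} of \cite{DKP}.
Other sources are named where they are used. Every lemma is proved in full.

Section \ref{sec:pf} reduces the theorem to three lemmas.
Sections \ref{sec:prep}--\ref{sec:int} construct the absorber.
Sections \ref{sec:boost} and \ref{sec:nibble} prove the standard ingredients,
including a short nibble. Section \ref{sec:quant}, which is not needed for the theorem,
shows that one can take $\log n_0=O\big(\binom qr r^{r+2}\log q\big)$.

We fix the parameters
\[ k=\tbinom qr,\qquad N=q(q-1)\cdots(q-r+1),\qquad \rho=\frac1{6k},\qquad
\alpha=\frac{\rho}{3r^{r+1}},\qquad \ell=\lceil 10q^r\log n\rceil, \]
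and take $n$ so large that
\begin{equation}\label{large}
n^{\alpha}\ge \ell^{C_0k},\quad\text{where $C_0$ is a sufficiently large absolute constant.}
\end{equation}

\emph{Notation.} Constants implied by $O(\cdot)$ are absolute, and $x\lesssim y$ means $x\le\ell^{O(1)}y$.
Thus $k$, $N$, $r!$, $(2q)^r$ and $\log n$ are all $\lesssim1$.
We write $x=y\pm z$ for $|x-y|\le z$.
An event holds \emph{whp} if it fails with probability at most $n^{-5q}$; note that $2^{-\ell}\le n^{-5q}$.
All our union bounds are over fewer than $n^{4q}$ such events, and we leave them implicit.

The \emph{link} $J(S)$ of a vector $J$ is given by $J(S)_T=J_{S\cup T}$ for $T$ disjoint from $S$.
An $r$-graph, which may have vertices outside $V$, is \emph{$\theta$-bounded} if every $S\sub V$
with $|S|<r$ lies in at most $\theta n^{r-|S|}$ edges.
For subgraphs of $K^r_n$ it suffices to check this when $|S|=r-1$.

\section{Proof modulo three lemmas}\label{sec:pf}

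The proof has three steps. We first set aside a sparse $r$-graph
that can absorb any much sparser divisible $r$-graph.

\begin{lemma}[Absorber]\label{lem:A}
There is an $n^{-\alpha/3}$-bounded $A\sub K^r_n$ such that $A\cup L$ is decomposable
for every $n^{-\rho}$-bounded divisible $L\sub K^r_n\sm A$.
\end{lemma}

Next we decompose the remaining edges fractionally. A \emph{good weighting} of $G\sub K^r_n$
is a non-negative real vector $w$, indexed by the cliques of $G$, such that $\pl w=G$
and the cliques containing any two distinct edges have total weight at most $2q/n$.

\begin{lemma}[Boost]\label{lem:boost}
If $A\sub K^r_n$ is $n^{-\alpha/3}$-bounded, then $K^r_n\sm A$ has a good weighting.
\end{lemma}

Finally we round the weighting.

\begin{lemma}[Nibble]\label{lem:nibble}
If $G\sub K^r_n$ has a good weighting, then $G\sm L$ is decomposable
for some $n^{-\rho}$-bounded $L\sub G$.
\end{lemma}

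\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $A$ from Lemma \ref{lem:A}. It is decomposable, by the case $L=\emptyset$.
Let $G=K^r_n\sm A$. Lemmas \ref{lem:boost} and \ref{lem:nibble} give an $n^{-\rho}$-bounded
$L\sub G$ with $G\sm L$ decomposable. Then $L=K^r_n-A-(G\sm L)$ is divisible.
So $A\cup L$ is decomposable, and hence so is $K^r_n$.
\end{proof}

\section{Preparing for the absorber}\label{sec:prep}

We will build the absorber using an unlimited supply of \emph{new} vertices,
meaning vertices outside $V$, and only afterwards map it into $V$.
This section supplies the building block and the map.

\subsection{Petals and flowers}

A \emph{petal} on an edge $e$ is an $r$-graph $\pl P\sm\{e\}$, where $P\supseteq e$ is a clique.
Its \emph{tips} are the vertices of $P\sm e$. A \emph{flower} $F$ over a clique $Q$ is a union of
petals $\pl P_e\sm\{e\}$, one for each $e\in\pl Q$, whose sets of tips are disjoint from $Q$ and from each other.
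We write $V(F)=\bigcup_eP_e$.

The next lemma is a form of the clique exchange in \cite[Lemma 3.1]{K2} and \cite{DKP,P}.
By using monic polynomials we need only one layer of gluing.

\begin{lemma}[Gadget]\label{lem:gadget}
For every flower $F$ there is an $r$-graph $B$ with $|B|\lesssim1$ and with no edge inside $V(F)$,
such that $B$ and $B\cup F$ are both decomposable.
\end{lemma}

\begin{proof}
Fix a field $\mb F$ with $q\le|\mb F|\le2q$ and a $q$-set $I\sub\mb F$.
Let $\Omega$ be the complete $q$-partite $r$-graph with parts $\{x\}\times\mb F$ for $x\in I$.
Each polynomial $g$ gives a clique $\{(x,g(x)):x\in I\}$.
By interpolation, the polynomials of degree less than $r$ give a decomposition of $\Omega$, which we call red,
and the monic polynomials of degree $r$ give another, which we call blue.
A red and a blue polynomial agree in at most $r$ points.
So the red and blue cliques through an edge meet in exactly that edge.

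Let $F$ be a flower over $Q$, with cliques $P_e$ as above.
Take a copy $\Omega_0$ of $\Omega$ in which $Q$ is a red clique and all other vertices are fresh.
For $e\in\pl Q$ let $Q_e$ be its blue clique through $e$.
As $Q_e\cap Q=e$, the $Q_e$ are distinct and $Q_e\cap P_e=e$.
We can therefore take a copy $\Omega_e$ of $\Omega$ in which $Q_e$ is red, $P_e$ is blue
and all other vertices are fresh. It shares with $\Omega_0$ just the vertices of $Q_e$.
It shares with any other $\Omega_{e'}$ just those of $Q_e\cap Q_{e'}$, which number fewer than $r$.

Hence the union $\Omega'$ of these $k+1$ copies has two decompositions.
One consists of all the red cliques, omitting $Q_e$ from each $\Omega_e$; it includes $Q$.
The other consists of all the blue cliques, omitting every $Q_e$ from $\Omega_0$; it includes every $P_e$.
So $B=\Omega'\sm\bigcup_e\pl P_e$ and $B\cup F=\Omega'\sm\pl Q$ are decomposable.
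The vertex sets of $\Omega_0$ and $\Omega_e$ meet $V(F)$ in $Q$ and $P_e$ respectively,
so no edge of $B$ lies inside $V(F)$. Finally, $|B|\le(k+1)k(2q)^r$.
\end{proof}

\subsection{Random greedy embedding}

Let $H$ be an $r$-graph on $V\cup Y$, where $Y$ is a set of new vertices.
An \emph{embedding} of $H$ is a map $\phi:V\cup Y\to V$ that fixes each vertex of $V$
and sends the edges of $H$ to distinct $r$-sets. It need not be injective on vertices.
It is injective on each clique of $H$, since otherwise two edges of that clique would have the same image.
So it sends decomposable subgraphs to decomposable $r$-graphs.

Lemmas like the following appear in all the earlier proofs.
The tail estimate is the disjointness argument of Erd\H{o}s and Tetali \cite{ET}.

\begin{lemma}[Embedding]\label{lem:embed}
Let $H$ be $\theta$-bounded. Suppose that each $y\in Y$ lies in at most $D$ edges
and has a list $W_y\sub V$ with $|W_y|\ge\omega n$, where $D\ge1\ge\omega>0$ and
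\[ n^{-1/2}\le\theta\le D^{-2}\omega^{r+1}n^{-\alpha/2}. \]
Then $H$ has an embedding $\phi$ such that $\phi(y)\in W_y$ for all $y\in Y$
and $\phi(H)$ is $n^{-\alpha/3}$-bounded.
\end{lemma}

\begin{proof}
Put $\mu=4^rr!\,\theta\omega^{-r}n$, $s=\lceil6\mu\rceil$ and $\Delta=\theta n+rDs$.
Then $s\ge\ell$ and $D\Delta\lesssim\omega n^{1-\alpha/2}$, so $\Delta\le n^{1-\alpha/3}$.
For $y\in Y$ let $C_y$ be the union of the edges containing $y$.
Each $C_y$ has size at most $rD$, and each $y\in Y$ lies in at most $rD$ of these sets.

Regard the vertices of $V$ as already placed, and place those of $Y$ one at a time.
Let $H'$ be the current set of images of fully placed edges.
Abort if some $(r-1)$-set lies in more than $\Delta$ edges of $H'$.
Otherwise choose the next image $\phi(y)$ uniformly from $W_y$, excluding
\begin{enumerate}[label=(\alph*)]
\item the images of placed vertices that lie with $y$ in some $C_{y'}$, and
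\item the vertices that would send an edge through $y$ to an edge of $H'$.
\end{enumerate}
At most $(rD)^2+D\Delta\le2D\Delta\le\omega n/2$ vertices are excluded,
so each choice has conditional probability at most $2/(\omega n)$.
By (a), the edges completed at this step go to distinct $r$-sets, and by (b) these have not been used before.
It remains to show that a given $(r-1)$-set $f\sub V$ whp never lies in more than $\Delta$ edges of $H'$.

A \emph{pattern} is an edge $e\in H$ meeting $Y$, together with an injection $\psi:e\to V$
that fixes $e\cap V$ pointwise and has $f\sub\psi(e)$. It \emph{occurs} if $e$ is placed according to $\psi$.
Its \emph{weight} is $(2/(\omega n))^{|e\cap Y|}$.
There are at most $n$ choices for $\psi(e)$, then $2^r$ for $S=e\cap V$,
then $\theta n^{r-|S|}$ for $e$, and then $r!$ for $\psi$. So the total weight is at most $\mu$.

Call patterns disjoint if no two share a new vertex.
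Given disjoint patterns all occur with probability at most the product of their weights.
So the probability that some $s$ disjoint patterns occur is at most $\mu^s/s!\le(3\mu/s)^s\le2^{-\ell}$.
Otherwise a maximal disjoint family of occurring patterns has fewer than $rs$ new vertices,
and every occurring pattern contains one of them. Then at most $rDs$ patterns occur.
At most $\theta n$ edges of $H$ inside $V$ contain $f$, so $f$ lies in at most $\Delta$ edges of $H'$.
\end{proof}

\section{The absorber}\label{sec:abs}

We deduce Lemma \ref{lem:A} from the following integral version, which is proved in the next section.

\begin{lemma}[Integral absorber]\label{lem:int}
There are a $2^{r+1}n^{-\alpha}$-bounded $R\sub K^r_n$, a set $\mc Q$ of cliques of $R$
and a positive integer $M\lesssim1$ with the following properties.
Each edge lies in at most $M$ members of $\mc Q$.
For every $n^{-\rho}$-bounded divisible $L\sub K^r_n\sm R$ there is $L'\sub R$ such that
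$L\cup L'$ is decomposable and $L'=\pl\Phi$ for some $\Phi\in\{-M,\dots,M\}^{\mc Q}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:A}]
\emph{The construction.} Take $R,\mc Q,M$ from Lemma \ref{lem:int},
and let $m_e\le M$ be the number of members of $\mc Q$ containing $e$.
Form $H$ by adding the following to $R$.
\begin{enumerate}
\item On each $e\in R$ put $1+Mm_e$ petals, each with its own new vertices as tips.
\item For every flower over a member of $\mc Q$ that can be assembled from these petals,
add a gadget from Lemma \ref{lem:gadget}, with its own new vertices outside the flower.
\end{enumerate}
The petals, the gadgets and $R$ are pairwise edge-disjoint.

Say that an edge of $H$ \emph{belongs} to $e\in R$ if it equals $e$, or lies in a petal on $e$,
or lies in the gadget of a flower over a clique containing $e$.
There are at most $M(1+M^2)^k$ such flowers, so at most $D=\ell^{O(k)}$ edges belong to each $e$.
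All edges through a given new vertex belong to a common $e$, so there are at most $D$ of them.
Each $g\in H$ belongs to some $e\supseteq g\cap V$, so $H$ is $2^{r+1}Dn^{-\alpha}$-bounded.
By \eqref{large}, Lemma \ref{lem:embed} applies with all lists equal to $V$.
It gives an embedding $\phi$ such that $A=\phi(H)$ is $n^{-\alpha/3}$-bounded. Note that $R\sub A$.

\emph{Using the absorber.} Let $L\sub K^r_n\sm A$ be $n^{-\rho}$-bounded and divisible,
and take $L'=\pl\Phi$ from Lemma \ref{lem:int}.
As $A\cup L$ is the disjoint union of $L\cup L'$ and $\phi(H\sm L')$, it suffices to decompose $H\sm L'$.

Combine each $e\in R\sm L'$ with one of its petals to form a clique.
The number of petals that remain on any $e\in R$ is
\[ Mm_e+L'_e=\sum_{Q\in\mc Q:\ e\sub Q}(M+\Phi_Q). \]
Every summand is non-negative, so we can partition the remaining petals into flowers,
with $M+\Phi_Q$ flowers over each $Q\in\mc Q$.
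Decompose each of these flowers together with its gadget, and each other gadget by itself.
\end{proof}

\section{The integral absorber}\label{sec:int}

We need two classical facts, whose proofs are in Sections \ref{sec:boost} and \ref{sec:nibble}.
The first is due to Graver and Jurkat \cite{GJ} and Wilson \cite{W}.
Observe that $N1_e$ is divisible for every edge $e$, since each $\binom{q-i}{r-i}$ divides $N$.

\begin{lemma}\label{lem:W}
Let $q>r\ge0$ and $|Z|\ge q+r$. Every divisible vector on $\binom Zr$
is $\pl\Phi$ for some integer vector $\Phi$ on $\binom Zq$.
If $|Z|=q+r$ and $e\in\binom Zr$, then $N1_e=\pl\Psi$ for such a vector $\Psi$ with all $|\Psi_Q|\le2^rN$.
\end{lemma}

We call $\Psi$ the \emph{local decoder} for $e$ in $Z$.
The second fact is a Chernoff bound for dependent variables, in the style of Freedman \cite{F}.

\begin{lemma}\label{lem:chernoff}
Let $X=\sum_{i=1}^mX_i$, where $X_i\in[0,b]$ is determined by the first $i$ steps of a random process.
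Let $\mu_i$ be the expectation of $X_i$ given the first $i-1$ steps, and let $\mu=\sum_i\mu_i$.
For any $0<\delta\le1$, whp $|X-\mu|\le\delta\mu+b\ell/\delta$.
\end{lemma}

\subsection{The reserve}

Put $p_0=u_0=n^{-\alpha}$. For $1\le i\le r$ define $v_i,p_i,u_i$ recursively by
\[ v_i=\prod_{j<i}p_j^{\binom ij},\qquad p_i^{\,r-i}=v_i^{\,i}\ \text{ if } i<r,\qquad p_r=1,\qquad u_i=p_iv_i. \]
This choice of $p_i$ is what will keep the multiplicities small.
Clearly $v_i\le p_0$ and $p_i\ge u_i\ge u_r$.
As $\binom ij\le i\binom{i-1}j$ for $j<i$, we have $v_i\ge u_{i-1}^i$.
Thus $u_i=v_i^{r/(r-i)}\ge u_{i-1}^{ir/(r-i)}$ for $0<i<r$, and $u_r\ge u_{r-1}^r$.
Multiplying the exponents gives
\begin{equation}\label{ur}
u_r\ge n^{-\alpha r^r}=n^{-\rho/(3r)}.
\end{equation}

For each $S\sub V$ with $|S|\le r$, form $V_S\sub V\sm S$ by including each vertex
with probability $p_{|S|}$, all choices being independent. Let $U_S=\bigcap_{S'\sub S}V_{S'}$.
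Then $U_S\cap S=\emptyset$, and $U_S\sub U_{S'}$ whenever $S'\sub S$.
Since $u_r^rn\ge\sqrt n$, Lemma \ref{lem:chernoff} lets us fix these sets so that the following hold.
\begin{enumerate}[label=(U\arabic*)]
\item If $|S|=i\le r$, then $u_in/2\le|U_S|\le2u_in$.
\item If $0<i<r$, $|S|=i-1$ and $|T|\le r$, then at most $2p_i^{|T|}n$ vertices $x\notin S$ have $T\sub U_{S\cup\{x\}}$.
\end{enumerate}
For (U2) we used that the events $T\sub V_{S\cup\{x\}}$ are independent as $x$ varies.

The reserve will consist of the edges $S\cup T$ with $\emptyset\ne T\sub U_S$.
An edge may have several such representations, so we keep them apart using a disjoint copy $V^*$ of $V$.
Write $T^*\sub V^*$ for the copy of $T\sub V$, and let $\pi:V\cup V^*\to V$ be the map that forgets stars. Define
\[ R^*=\{S\cup T^*:\ S\sub V,\ \ \emptyset\ne T\sub U_S,\ \ |S|+|T|=r\},\qquad R=\pi(R^*). \]
We call $S$ the \emph{base} of the edge $S\cup T^*$.

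To see that $R$ is $2^{r+1}n^{-\alpha}$-bounded, fix an $(r-1)$-set $f$ and consider the edges $f\cup\{x\}=S\cup T$.
There are at most $2^{r-1}$ ways to split $f$ between $S$ and $T$.
If $x\in T$, then $x\in U_\emptyset$, which leaves at most $2p_0n$ choices.
If $x\in S$ and $|S|=i$, then (U2) leaves at most $2p_i^{r-i}n=2v_i^in\le2p_0n$ choices.

\subsection{Sampling generators}

Let $S\sub V$ with $|S|=i<r$. Consider the sets $S\cup T^*$ with $T\sub U_S$.
We call such a set an \emph{$S$-clique} if it has size $q$, and an \emph{$S$-box} if it has size $q+r$.
All its $r$-subsets lie in $R^*$, because $U_S\sub U_{S'}$ for $S'\sub S$.

For each such $S$, put $h_S=N|U_S|^{r-i}$ and sample $2\ell h_S$ uniformly random $S$-boxes,
all choices being independent.

\begin{lemma}\label{lem:sample}
With positive probability both of the following hold.
\begin{enumerate}[label=(\roman*)]
\item For each $S$ and each $S$-clique $Q$, the link $(\pl Q)(S)$ is congruent modulo $N$
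to an integer combination of the links $(\pl Q')(S)$ of $S$-cliques $Q'$ inside sampled $S$-boxes.
\item Each edge of $R^*$ lies in $\lesssim1$ sampled boxes.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This argument is akin to Karger's sampling in matroids \cite{Kar}.
Fix $S$ of size $i$, and let $\Gamma$ be the group of vectors over $\mb Z/N\mb Z$
indexed by the $(r-i)$-subsets of $U_S^*$.
For an $S$-box $Z$, let $\Gamma(Z)\le\Gamma$ be generated by the links at $S$ of the $S$-cliques inside $Z$.
Let $\Gamma_j$ be the sum of the groups $\Gamma(Z)$ over the first $j$ sampled $S$-boxes.

The permutations of $U_S^*$ act transitively on $S$-boxes, so
$a_j=\mb P(\Gamma(Z)\not\sub\Gamma_j)$ does not depend on $Z$.
Taking $Z$ to be the next sample shows that $a_j=\mb P(\Gamma_{j+1}\ne\Gamma_j)$.
A chain of subgroups of $\Gamma$ increases at most $\log_2|\Gamma|\le h_S$ times, so $\sum_ja_j\le h_S$.
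As $a_j$ is non-increasing, $a_{2h_S}\le1/2$.
The sample consists of $\ell$ independent batches of size $2h_S$, so $a_{2\ell h_S}\le2^{-\ell}$.
Every $S$-clique lies in an $S$-box, so (i) holds whp for each $S$ and $Q$.

(ii) Fix an edge $S'\cup T^*$ of $R^*$ and an integer $i$ with $|S'|\le i<r$.
Put $j=i-|S'|$, so that $|T|=r-i+j$.
An $S$-box with $|S|=i$ can contain the edge only if $S'\sub S$ and $T\sub U_S$.
For each such $S$, the expected number of sampled $S$-boxes containing the edge is at most
\[ 2\ell h_S\,(2q/|U_S|)^{|T|}\lesssim|U_S|^{-j}\lesssim(u_in)^{-j}. \]
If $j=0$, there is one such $S$. If $j>0$, we choose $j-1$ vertices of $S\sm S'$ freely
and apply (U2) to the last. As $j\le i$, the number of such $S$ is at most
\[ 2p_i^{|T|}n^j=2v_i^ip_i^jn^j\le2(u_in)^j. \]
Summing over $i$, the expected number of sampled boxes containing the edge is $\lesssim1$.
By Lemma \ref{lem:chernoff}, whp so is the actual number.
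\end{proof}

Fix such a sample, and let $\mc Q^*$ be the set of all $q$-subsets of sampled boxes.
A box has $\binom{q+r}r\lesssim1$ of these, so each edge lies in $\lesssim1$ members of $\mc Q^*$.

\subsection{Completing the proof}

\begin{lemma}\label{lem:gen}
Every divisible $r$-graph $J\sub R^*$ is $\pl\Phi$ for some $\Phi\in\mb Z^{\mc Q^*}$ with all $|\Phi_Q|\lesssim1$.
\end{lemma}

\begin{proof}
We first solve the equation modulo $N$. Start with $J'=J$, and treat the sets $S\sub V$ with $|S|<r$
in order of non-increasing size. We keep $J'$ divisible and supported on
edges of $R^*$ whose bases are untreated.

When we reach $S$, say with $|S|=i$, every edge in the support of $J'$ that contains $S$ has base exactly $S$.
So $J'(S)$ is supported on subsets of $U_S^*$.
It is divisible for the parameters $(q-i,r-i)$, since $\deg_{J'(S)}(I)=\deg_{J'}(S\cup I)$ for $I\sub U_S^*$.
By Lemma \ref{lem:W}, it is an integer combination of links of $S$-cliques.
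By Lemma \ref{lem:sample}(i), we can therefore subtract from $J'$ an integer combination of vectors $\pl Q$,
for $S$-cliques $Q\in\mc Q^*$, so that all entries with base $S$ become multiples of $N$.
We replace these entries by zero, which preserves divisibility.
Any other entry that changed is on an edge of $R^*$ whose base is a proper subset of $S$, and so is untreated.

At the end $J'=0$. Thus $J\equiv\pl\Phi^0\pmod N$ for some $\Phi^0$,
which we may take in $\{0,\dots,N-1\}^{\mc Q^*}$.
Write $J-\pl\Phi^0=N\sum_ec_e1_e$. Each edge lies in $\lesssim1$ members of $\mc Q^*$, so $|c_e|\lesssim1$.
If $e$ lies in no sampled box, then $Nc_e=J_e\in\{0,1\}$, so $c_e=0$.
For every other $e$, add to $\Phi^0$ the local decoder for $e$ in one sampled box, multiplied by $c_e$.
The result $\Phi$ satisfies $\pl\Phi=J$.
Each clique lies in $\lesssim1$ sampled boxes, each with $\lesssim1$ edges, so all $|\Phi_Q|\lesssim1$.
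\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:int}]
Let $\mc Q=\pi(\mc Q^*)$. As $U_S\cap S=\emptyset$, the map $\pi$ is injective on each box,
so $\mc Q$ consists of cliques of $R$. An edge of $R$ has at most $2^r$ preimages,
so it lies in the images of $\lesssim1$ members of $\mc Q^*$.
Hence each edge lies in $\lesssim1$ members of $\mc Q$,
and each member of $\mc Q$ has $\lesssim1$ preimages in $\mc Q^*$.

Let $L\sub K^r_n\sm R$ be $n^{-\rho}$-bounded and divisible.
Form $H$ by adding to $L$ one petal on each $e\in L$, with its own new tips, and give these tips the list $U_e$.
Apply Lemma \ref{lem:embed} with $D=k$, $\theta=kn^{-\rho}$ and $\omega=u_r/2$.
This is allowed, as \eqref{ur} gives
\[ D^2\theta\omega^{-r-1}\lesssim n^{-\rho+(r+1)r^r\alpha}\le n^{-\alpha}. \]
We obtain edge-disjoint cliques $e\cup T_e$ for $e\in L$, with $T_e\sub U_e$.
They decompose $L\cup L'$, where $L'$ is the image of the petals.

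Now consider $J=\sum_{e\in L}\pl(e\cup T_e^*)-L$. This is a divisible $r$-graph, which $\pi$ maps bijectively onto $L'$.
Its edges have the form $S\cup T^*$ with $S\subsetneq e$ and $T\sub U_e\sub U_S$.
So $J\sub R^*$ and $L'\sub R$.
Applying $\pi$ to the expression for $J$ from Lemma \ref{lem:gen}
gives $L'=\pl\Phi$ with $\Phi\in\mb Z^{\mc Q}$ and all $|\Phi_Q|\lesssim1$.
This bound does not depend on $L$, so a suitable $M$ exists.
\end{proof}

It remains to prove the standard ingredients.

\section{Local decoders and boosting}\label{sec:boost}

The first proof follows the presentation of Wilson's argument in \cite[Section 7]{K2}.

\begin{proof}[Proof of Lemma \ref{lem:W}]
The case $r=0$ is trivial. We use induction on $|Z|$, for all $q$ and $r$ at once.

Suppose $|Z|=q+r$. Let $\Phi$ be a rational vector on $\binom Zq$, and let $J=\pl\Phi$.
The only clique disjoint from the $r$-set $Z\sm Q$ is $Q$, so inclusion--exclusion gives
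\[ \Phi_Q=\sum_{S\sub Z\sm Q}(-1)^{|S|}\sum_{Q'\supseteq S}\Phi_{Q'}
=\sum_{S\sub Z\sm Q}(-1)^{|S|}\deg_J(S)\Big/\binom{q-|S|}{r-|S|}. \]
Thus $\pl$ is injective. As $\binom{q+r}q=\binom{q+r}r$, it is bijective over $\mb Q$.
The formula shows that $\Phi$ is integral if $J$ is divisible, and that $|\Phi_Q|\le2^rN$ if $J=N1_e$.

Suppose $|Z|>q+r$, let $J$ be divisible, and pick $x\in Z$.
The link $J(\{x\})$ is divisible for $(q-1,r-1)$.
By induction, we can subtract from $J$ an integer combination of vectors $\pl Q$ with $x\in Q$ to make this link zero.
The remainder is a divisible vector on $Z\sm\{x\}$, to which induction applies again.
\end{proof}

The second proof is that of \cite[Lemma 6.3]{GKLO}, without the final sampling step.

\begin{proof}[Proof of Lemma \ref{lem:boost}]
Let $G=K^r_n\sm A$, $m=\binom{n-r}{q-r}$ and $\beta=2\binom{q+r}rn^{-\alpha/3}$.
Extend an edge $e\in G$ by $q$ distinct random vertices, one at a time.
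Each other $r$-subset of the resulting set falls in $A$ with probability at most $2n^{-\alpha/3}$,
as we see when its last vertex is chosen.
So the family $\mc Z_e$ of $(q+r)$-sets $Z\supseteq e$ with $\binom Zr\sub G$ has size at least
$(1-\beta)\binom{n-r}q\ge\frac12\binom{n-r}q$.
Likewise, $e$ lies in $(1-c_e)m$ cliques of $G$, where $0\le c_e\le\beta$.

Give each clique of $G$ weight $1/m$. Then, for each $e\in G$ and $Z\in\mc Z_e$,
add $c_e/(N|\mc Z_e|)$ times the local decoder for $e$ in $Z$. The resulting $w$ has $\pl w=G$.
A clique is affected by at most $\binom{n-q}r\binom{q+r}r$ pairs $(Z,e)$, so its weight changes by at most
\[ \binom{n-q}r\binom{q+r}r\frac{2^{r+1}\beta}{\binom{n-r}q}
=\binom{q+r}r\frac{2^{r+1}\beta k}m\le\frac1m. \]
Hence $0\le w_Q\le2/m$. Two distinct edges lie in at most $\binom{n-r-1}{q-r-1}\le qm/n$
common cliques, so $w$ is good.
\end{proof}

\section{Concentration and clique removal}\label{sec:nibble}

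\begin{proof}[Proof of Lemma \ref{lem:chernoff}]
We may assume $b=1$. For $|\lambda|\le1$ and $0\le x\le1$ we have $\exp(\lambda x)\le1+(\lambda+\lambda^2)x$.
So the conditional expectation of $\exp(\lambda X_i)$ is at most $\exp((\lambda+\lambda^2)\mu_i)$.
It follows that $\mb E\exp(\lambda(X-\mu)-\lambda^2\mu)\le1$.
Markov's inequality with $\lambda=\delta$ and with $\lambda=-\delta$
bounds the failure probability by $2\exp(-\ell)$.
\end{proof}

For the nibble we remove random cliques one at a time, using a fractional decomposition as in Kahn \cite{Kahn}.
We also occasionally discard a single edge, so that all edges disappear at exactly the same rate.
This is a standard device (see \cite{AKS}). Here it makes every quantity that we track almost a martingale,
so that errors do not feed back into the process.

\begin{proof}[Proof of Lemma \ref{lem:nibble}]
Let $w$ be a good weighting of $G$. Put
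\[ \eps=n^{-2\rho}\ge n^{-1/6},\qquad \kappa=2q\eps^{-k}/n=2qn^{-2/3},\qquad
\eta=n^{-r},\qquad \sigma_t=(1-\eta)^t. \]
Let $\tau$ be the largest integer with $\sigma_\tau\ge\eps$. Then $\sigma_\tau\le2\eps$ and $\eta\tau\le\log n$.

\emph{The process.} We construct $G=G_0\supseteq G_1\supseteq\dots\supseteq G_\tau$.
For each $e\in G$, whether or not it is still in $G_t$, and for each $(r-1)$-set $f$, we track
\[ d_t(e)=\sigma_t^{1-k}\sum\{w_Q:\ e\sub Q,\ \pl Q\sm\{e\}\sub G_t\},\qquad
d_t(f)=\sigma_t^{-1}\deg_{G_t}(f)/n. \]
Initially $d_0(e)=1$ and $d_0(f)\le1$.
We abort if any of these quantities differs from its initial value by more than $\eps$.
Otherwise we obtain $G_{t+1}$ from $G_t$ by at most one of the following moves.
\begin{enumerate}[label=(\alph*)]
\item For each clique $Q$ of $G_t$: remove $\pl Q$, with probability $\eta\sigma_t^{1-k}w_Q/(1+\eps)$.
\item For each $e\in G_t$: discard $e$, with probability $\eta\big(1-d_t(e)/(1+\eps)\big)\in[0,2\eps\eta]$.
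\end{enumerate}
The moves deleting a given edge of $G_t$ have total probability exactly $\eta$.
In particular, all the probabilities sum to at most $\eta|G_t|\le1$, so the process is well defined.
Two given edges are deleted together with probability at most $\eta\kappa$.

\emph{The analysis.} Each tracked quantity has the form $d_t=\sigma_t^{-j}\sum_{E\sub G_t}c_E$,
where $E$ ranges over sets of $j$ edges and $j\in\{1,k-1\}$.
The weights $c_E$ are fixed and non-negative, and the sets containing any one edge have total weight at most $2q/n$.
Put $\gamma=(1-\eta)^{-j}\le2$. Then
\[ d_{t+1}=\gamma d_t-X_t,\qquad\text{where}\qquad
X_t=\sigma_{t+1}^{-j}\sum\{c_E:\ E\sub G_t,\ E\not\sub G_{t+1}\}\in[0,k\kappa]. \]
By inclusion--exclusion, each $E\sub G_t$ loses an edge with probability $j\eta\pm k^2\eta\kappa$.
So $X_t$ has conditional expectation $\mu_t=\gamma d_t(j\eta\pm k^2\eta\kappa)$.
Also $\gamma-1=\gamma(j\eta\pm k^2\eta^2)$. As $d_t\le2$ and $\eta\le\kappa$, we obtain
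\[ d_{t+1}-d_t=\mu_t-X_t\pm8k^2\eta\kappa\qquad\text{and}\qquad\mu_t\lesssim\eta. \]
Set $X_t=\mu_t=0$ once the process has aborted, so that always $\sum_{t<\tau}\mu_t\lesssim1$.
By Lemma \ref{lem:chernoff} with $b=k\kappa$ and $\delta=\sqrt\kappa$,
for each $t\le\tau$ whp $|\sum_{s<t}(X_s-\mu_s)|\lesssim\sqrt\kappa$.
Similarly, for each $(r-1)$-set $f$, whp at most $4\eps\eta n\tau+\ell\lesssim\eps n$ discarded edges contain $f$.

Fix an outcome in which all these events hold. At every time $t$ reached by the process,
every tracked quantity satisfies $|d_t-d_0|\lesssim\sqrt\kappa\lesssim n^{-1/3}$, and so $|d_t-d_0|<\eps$.
Hence the process does not abort, and $\deg_{G_\tau}(f)\le2\sigma_\tau n\le4\eps n$ for all $f$.
Let $L$ consist of $G_\tau$ and the discarded edges.
The removed cliques decompose $G\sm L$.
Each $\deg_L(f)\lesssim n^{1-2\rho}$, so $L$ is $n^{-\rho}$-bounded.
\end{proof}

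This completes the proof of Theorem \ref{thm:main}.

\section{Quantitative remarks}\label{sec:quant}

Our only assumption on $n$ was \eqref{large}.
Since $1/\alpha=18kr^{r+1}$ and $\log\ell=O(r\log q+\log\log n)$,
the proof gives $\log n_0=O(k^2r^{r+2}\log q)$.

The factor $k$ in \eqref{large} was used only in Section \ref{sec:abs}, to pay for a gadget on every possible flower.
It can be saved by using the fake edges of \cite{DP}, in the following form.
A \emph{socket} on $e$ is a flower over some clique containing $e$, with its petal on $e$ omitted,
and with its own new vertices outside $e$.
Replace the two steps in the construction of $H$ by these.
\begin{enumerate}
\item Over each $Q\in\mc Q$ put $2M$ flowers, each with its own new tips and its own gadget.
On each $e\in R$ put one spare petal, with its own new tips.
\item On each $e\in R$ put $Mm_e$ sockets. Each of them forms a flower with each petal on $e$ from step 1;
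add a gadget for every such flower.
\end{enumerate}
To decompose $H\sm L'$, keep $M+\Phi_Q$ of the flowers over each $Q\in\mc Q$ intact,
and break the other $M-\Phi_Q$ into petals.
Counting the spare, there are now $1+Mm_e-L'_e$ loose petals on $e$.
Combine one with each socket on $e$. If $e\notin L'$, then one is left, and it forms a clique with $e$.
Decompose the resulting flowers with their gadgets, and the other gadgets by themselves.

The degree count of Section \ref{sec:abs}, with the sockets on $e$ also belonging to $e$, now gives $D\lesssim1$.
So $n^\alpha\ge\ell^{C_0}$ suffices in place of \eqref{large}, and Theorem \ref{thm:main} holds with
\[ \log n_0=O(k\,r^{r+2}\log q). \]
The value in \cite{K2} is $\log n_0=3240k^2q(2q)^r\log(4q)$, which is larger for all but finitely many pairs $(q,r)$.
For fixed $r$, our bound is within a factor $\log q$ of the target $\log n_0=O(k)$ proposed there.

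\end{document}
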